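\documentclass[runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\Con}{\ensuremath{\mathit{Constr}}}
\newcommand{\fv}[1]{\mathit{fv}(#1)}
\newcommand{\under}[2]{#1\!\downarrow\!#2}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\sol}{\mathit{sol}}
\newcommand{\expn}{\mathit{exp}}
\newcommand{\HC}{\mathcal{HC}}

\title{Disjunctive Interpolants by Sub-formula Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Disjunctive interpolants abstract several, possibly nested,
sub-formulae of an unsatisfiable constraint at once, and are used to
solve the Horn clauses that arise in program verification. R\"ummer,
Hojjat, and Kuncak proved that they exist in every constraint language
with binary Craig interpolation. Their proof encodes the problem with
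auxiliary Boolean variables, applies the existence theorem for tree
interpolants, and decodes the result. We give a direct proof that
needs none of these steps: a sub-formula is interpolated against the
whole constraint with $\true$ in its place, and is then replaced by
the interpolant. Correctness rests on one Boolean identity. We also
derive their theorem on the solvability of recursion-free Horn clauses.
\end{abstract}

\section{Introduction}

A model checker that finds a spurious counterexample can refine its
abstraction with Craig interpolants. If the counterexample combines
several paths through a program with procedures, its formula contains
both conjunctions and disjunctions, and compatible interpolants are
needed at many places inside it. R\"ummer, Hojjat, and
Kuncak~\cite{rhk} introduced \emph{disjunctive interpolants} for this
task. Their main theorem \cite[Theorem~1]{rhk} states that, in a
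language with binary interpolation, a constraint has a disjunctive
interpolant exactly when it is unsatisfiable. From it they deduce that
semantic and syntactic solvability coincide for recursion-free Horn
clauses \cite[Theorem~2]{rhk}.

The obstacle to a direct proof appears to be that a sub-formula~$A$
underneath a disjunction does not split a constraint~$\phi$ into ``$A$
and the rest,'' as binary interpolation requires. The proof
in~\cite{rhk} therefore first turns $\phi$ into a conjunction. We
observe that this is unnecessary: \emph{the rest can be taken to be
$\phi$ itself, with $\true$ in place of $A$.} This gives a short
induction (Sect.~\ref{sec:disj}), from which the theorem on Horn
clauses follows (Sect.~\ref{sec:horn}). Both theorems are proved in
full generality, using nothing about interpolation beyond their
hypothesis.

\subsection{Related Work}

Binary \textbf{interpolation} is due to Craig~\cite{craig}. Sequences
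of interpolants~\cite{hjmm} and tree interpolants~\cite{nested} can be
obtained by repeated binary interpolation; a full proof for trees is
given in \cite[Lemma~1]{relationship}. From this conjunctive case we
borrow the scheme of working bottom-up and substituting each
interpolant before computing the next.

The existence proof for \textbf{disjunctive interpolants}
in~\cite{rhk} is built on top of the result for trees. It introduces a
Boolean variable~$a_p$ for each selected position~$p$, and encodes the
constraint as an unsatisfiable tree interpolation problem. It then
obtains a tree interpolant, argues that its labels have the form
$\neg a_p \vee I_p$, and checks that the formulae~$I_p$ solve the
original problem. See~\cite{journal} for a journal account of the
subject, and~\cite{survey} for a recent survey. Zhou, Heath, and
Harris~\cite{zhou} treat a larger class of problems with one binary
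query per relation symbol, again using Boolean indicator variables. Our
proof has no encoding, normal form, or decoding, and its single
induction yields the result for trees as a special case.

The identity we use is an instance of the classical
\textbf{Boole--Shannon expansion}. Interpolating between cofactors and
substituting the result back is a known technique in logic
synthesis~\cite{jiang}. Wernhard~\cite{wernhard} relates Boolean
equation solving to Craig interpolation, and remarks on its kinship
with disjunctive interpolation. Our contribution is to apply the
expansion at a sub-formula position so that disjunctions need no
separate treatment; we are not aware of an earlier proof of the theorem
along these lines.

Interpolation has been used to solve \textbf{recursion-free Horn
clauses}, and related typing constraints, by Unno and
Kobayashi~\cite{unno}, Terauchi~\cite{terauchi}, and Gupta, Popeea,
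and Rybalchenko~\cite{gupta}. In Sect.~\ref{sec:horn} we keep the plan
of~\cite{rhk}, which is to unfold the clauses and conjoin the
interpolants found for the copies of each relation symbol. We work
directly on the unfolded formula, without an intermediate system of
duplicated clauses.

\section{Example: Parity along Two Paths}

The following clauses over the integers describe a program that
produces an odd result on each of two paths, together with an
assertion that the result is not even:
\begin{align*}
  \mathsf{even}(x) &\leftarrow x = 2u &
  \mathsf{res}(y) &\leftarrow \mathsf{even}(x) \wedge y = x+1\\
  \mathsf{odd}(x) &\leftarrow x = 2v+1 &
  \mathsf{res}(y) &\leftarrow \mathsf{odd}(x) \wedge y = x\\
  && \false &\leftarrow \mathsf{res}(y) \wedge y = 2w
\end{align*}
Inlining gives an unsatisfiable constraint, in which $q, r, p$ mark the
definitions of \textsf{even}, \textsf{odd}, and \textsf{res}:
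\[
  \Big( \big((x = 2u)_q \wedge y = x+1\big) \vee
        \big((x = 2v+1)_r \wedge y = x\big) \Big)_p \wedge y = 2w~.
\]
To treat $q$, we interpolate $x = 2u$ against
\[
  \Big( (\true \wedge y = x+1) \vee (x = 2v+1 \wedge y = x) \Big)
  \wedge y = 2w~.
\]
The second path is still present here, but does no harm, since it is
infeasible. The formula forces $x$ to be odd, so $2 \mid x$ is an
interpolant. We write it at position~$q$, and the constraint remains
unsatisfiable. The same step at~$r$ gives $2 \mid x+1$. Finally, at~$p$
we interpolate
\[
  (2 \mid x \wedge y = x+1) \vee (2 \mid x+1 \wedge y = x)
  \qquad\text{against}\qquad \true \wedge y = 2w~,
\]
and obtain $2 \mid y+1$. These three interpolants solve the clauses.

\section{Formulae and Horn Clauses}

\paragraph{Constraint languages.}
We work in the setting of~\cite{rhk}. Fix a first-order vocabulary with
equality and a class~$\mathcal S$ of structures for it. Satisfiability,
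entailment ($\models$), and equivalence ($\equiv$) refer to structures
in~$\mathcal S$ and to assignments of the free variables. A
\emph{constraint language} is a set~\Con\ of formulae, called
\emph{constraints}. We write $\fv{\phi}$ for the free variables
of~$\phi$, and $\phi[\bar x]$ to indicate that they are among~$\bar x$.
Then $\phi[\bar t]$ denotes capture-avoiding substitution of terms.

We make explicit the closure conventions that are tacit in~\cite{rhk}.
The formulae $\true$ and $\false$ are constraints, and a conjunction or
disjunction is a constraint if and only if its operands
are.\footnote{Some such convention is necessary. Over the integers,
  take the formulae built with $\wedge, \vee$ from $\true$, $\false$,
  and the single formula $x=0 \wedge x=1$. Each is equivalent to
  $\true$ or $\false$, so binary interpolants exist. But none can serve
  as a disjunctive interpolant for the sub-formula $x=0$ of
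  $x=0 \wedge x=1$.}
For Horn clauses only, \Con\ also contains the equations between terms
and is closed under renaming of variables. We need neither negation nor
Boolean variables.

\paragraph{Positions.}
A \emph{position} of $\phi$ is a path from the root of its syntax tree
to a sub-formula, which is denoted by $\under{\phi}{p}$. Putting $\psi$
in place of this occurrence gives $\phi[p/\psi]$. We call $p$ an
\emph{and/or position} if all operators strictly above it are $\wedge$
or~$\vee$. For such a position in a constraint, $\under{\phi}{p}$ is a
constraint, and so is $\phi[p/\psi]$ for every constraint~$\psi$.

\paragraph{Craig interpolation.}
An \emph{interpolant} of constraints $A$ and $B$ is a constraint~$J$
such that $A \models J$, the conjunction $J \wedge B$ is unsatisfiable,
and $\fv{J} \subseteq \fv{A} \cap \fv{B}$. The language has the
\emph{interpolation property} if $A$ and $B$ have an interpolant
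whenever $A \wedge B$ is unsatisfiable.

\subsection{Horn Clauses}

An \emph{atom} $p(\bar t)$ applies an uninterpreted relation symbol to
terms. A \emph{Horn clause} has the form
$C \wedge B_1 \wedge \cdots \wedge B_n \to H$. Its \emph{body} consists
of a constraint~$C$ and atoms~$B_i$, and its \emph{head}~$H$ is an atom
or $\false$. Its free variables are read universally. A set~$\HC$ of
clauses is \emph{recursion-free} if the graph with an edge from the
head symbol of each clause to each of its body symbols is acyclic.

\begin{definition}[Solvability~\cite{rhk}]
  The set $\HC$ is \emph{semantically solvable} if, in each structure
  of~$\mathcal S$, the relation symbols can be interpreted so that all
  clauses hold. It is \emph{syntactically solvable} if there is a
  constraint $\sol(p)[\bar x]$ for each relation symbol~$p$ such that
  replacing every atom $p(\bar t)$ by $\sol(p)[\bar t]$ makes all
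  clauses hold throughout~$\mathcal S$.
\end{definition}

\section{Existence of Disjunctive Interpolants}
\label{sec:disj}

\begin{definition}[Disjunctive interpolant~\cite{rhk}]
  \label{def:disj}
  Let $\pos$ be a set of and/or positions of a constraint~$\phi$. A map
  $I : \pos \to \Con$ is a \emph{disjunctive interpolant} for $\phi$
  and $\pos$ if the following conditions hold.
  \begin{enumerate}
  \item If $p \in \pos$, and $q_1, \ldots, q_n$ are the topmost
    elements of $\pos$ strictly below~$p$, then
    \[ \under{\big(\phi[q_1/I(q_1), \ldots, q_n/I(q_n)]\big)}{p}
       ~\models~ I(p)~. \]
  \item If $q_1, \ldots, q_n$ are the topmost elements of $\pos$, then
    \[ \phi[q_1/I(q_1), \ldots, q_n/I(q_n)] ~\models~ \false~. \]
  \item If $p \in \pos$, then
    $\fv{I(p)} \subseteq \fv{\under{\phi}{p}} \cap \fv{\phi[p/\true]}$.
  \end{enumerate}
\end{definition}

Both directions of the theorem come from a description of what happens
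when one sub-formula is weakened.

\begin{lemma}[Replacement]
  \label{lem:replace}
  If $p$ is an and/or position of $\phi$ and
  $\under{\phi}{p} \models J$, then
  \[ \phi[p/J] ~\equiv~ \phi \vee \big(J \wedge \phi[p/\true]\big)~. \]
\end{lemma}

\begin{proof}
  Fix a structure and an assignment. If $J$ is false, then so is
  $\under{\phi}{p}$, and both sides have the value of~$\phi$. If $J$ is
  true, both sides have the value of $\phi[p/\true]$, because $\phi$
  implies $\phi[p/\true]$ by monotonicity of $\wedge$ and $\vee$. \qed
\end{proof}

\begin{theorem}
  \label{thm:disj}
  Let \Con\ have the interpolation property, and let $\pos$ be a set of
  and/or positions of a constraint~$\phi$. There is a disjunctive
  interpolant for $\phi$ and $\pos$ if and only if $\phi$ is
  unsatisfiable.
\end{theorem}

\begin{proof}
  We use induction on $|\pos|$, and show for ``$\Rightarrow$'' that
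  conditions 1 and~2 already suffice. If $\pos = \emptyset$, the
  definition just says that $\phi$ is unsatisfiable. Otherwise, choose
  $p \in \pos$ with no other element of $\pos$ below it, and let
  \[ A = \under{\phi}{p}, \qquad B = \phi[p/\true], \qquad
     \pos' = \pos \setminus \{p\}~. \]
  For a map~$I$ with $I(p) = J$, condition~1 at~$p$ reads
  $A \models J$. The remaining entailments in conditions 1 and~2 are
  literally those for $\phi[p/J]$ and $\pos'$: in each of them,
  position~$p$ is either filled with~$J$, or inside a larger replaced
  sub-formula, or outside the sub-formula considered.

  ``$\Rightarrow$'' If $I$ satisfies conditions 1 and~2, then
  $A \models J$, and $\phi[p/J]$ is unsatisfiable by induction. By
  Lemma~\ref{lem:replace}, $\phi$ is unsatisfiable too.

  ``$\Leftarrow$'' Let $\phi$ be unsatisfiable. Since $A \wedge B$
  entails $\phi[p/A] = \phi$, the constraints $A$ and $B$ have an
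  interpolant~$J$. By Lemma~\ref{lem:replace},
  $\phi[p/J] \equiv \phi \vee (J \wedge B)$, which is unsatisfiable. By
  induction there is a disjunctive interpolant~$I$ for $\phi[p/J]$ and
  $\pos'$. Extend it by $I(p) = J$; then conditions 1 and~2 hold for
  $\phi$ and $\pos$. Condition~3 holds at~$p$ by the choice of~$J$. At
  $q \in \pos'$ it is inherited from $\phi[p/J]$: as
  $\fv{J} \subseteq \fv{A}$, replacing $A$ by $J$ adds no free variable
  to $\under{\phi}{q}$ or to $\phi[q/\true]$. \qed
\end{proof}

The proof computes exactly $|\pos|$ binary interpolants and introduces
no new variables. The positions may be visited in any bottom-up order,
and any interpolant may be chosen at each step.

\begin{example}
  Given a finite tree with a constraint $\phi(v)$ at each node, define
  $\psi(v) = \phi(v) \wedge \bigwedge_w \psi(w)$, where $w$ ranges over
  the children of~$v$. Apply Theorem~\ref{thm:disj} to $\psi(v_0)$, for
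  the root~$v_0$, and the positions of the other $\psi(v)$. Labelling
  $v_0$ with $\false$, we recover the existence theorem for tree
  interpolants, which the proof in~\cite{rhk} takes as an input.
\end{example}

\section{Solvability of Recursion-free Horn Clauses}
\label{sec:horn}

The \emph{expansion}~\cite{rhk} of a finite, recursion-free set~$\HC$
inlines all relation symbols:
\begin{align*}
  \expn(\HC) &~=~
  \bigvee_{(C \wedge B_1 \wedge \cdots \wedge B_n \to \false) \in \HC}
  C' \wedge \expn'(B_1') \wedge \cdots \wedge \expn'(B_n')\\
  \expn'(p(\bar t)) &~=~
  \bigvee_{(C \wedge B_1 \wedge \cdots \wedge B_n \to p(\bar s)) \in \HC}
  C' \wedge \expn'(B_1') \wedge \cdots \wedge \expn'(B_n')
  \wedge \bar t = \bar s'
\end{align*}
The primes on $C$, $B_i$, and $\bar s$ indicate that the variables of a
clause are renamed to fresh ones each time the clause is used. An empty
disjunction is $\false$.

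\begin{theorem}
  \label{thm:horn}
  Let \Con\ have the interpolation property. For a finite,
  recursion-free set~$\HC$ of Horn clauses, the following are
  equivalent:
  \begin{enumerate}
  \item $\HC$ is semantically solvable;
  \item $\HC$ is syntactically solvable;
  \item $\expn(\HC)$ is unsatisfiable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  ``$2 \Rightarrow 1$'' Interpret $p$ as the relation defined by
  $\sol(p)$.

  ``$1 \Rightarrow 3$'' Fix a structure and relations that satisfy the
  clauses. By induction on the expansion, $\expn'(p(\bar t))$ implies
  $p(\bar t)$: a true disjunct makes the body of a renamed clause true,
  hence also its head $p(\bar s')$, and it asserts $\bar t = \bar s'$.
  In the same way, a true disjunct of $\expn(\HC)$ would violate a
  clause with head $\false$.

  ``$3 \Rightarrow 2$'' We may assume that the arguments of body atoms
  are distinct variables. Indeed, replace each body atom $p(\bar t)$ by
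  $p(\bar y)$, with $\bar y$ new, and add $\bar y = \bar t$ to the
  constraint of the clause. This preserves the solutions, and the new
  expansion entails the old one by transitivity of equality.

  Let $\pos$ consist of the positions in $\expn(\HC)$ that are filled
  by calls of $\expn'$, and let $I$ be a disjunctive interpolant given
  by Theorem~\ref{thm:disj}. If position~$o$ is filled by
  $\expn'(p(\bar y_o))$, we say that $o$ is a \emph{call of~$p$}. All
  free variables underneath~$o$ other than $\bar y_o$ are fresh and
  occur nowhere else, so condition~3 of Definition~\ref{def:disj} lets
  us write $I(o) = I_o[\bar y_o]$. Define
  \[ \sol(p)[\bar x] ~=~ \bigwedge_{o \text{ a call of } p} I_o[\bar x]~, \]
  where the empty conjunction is $\true$.

  Consider a clause
  $C \wedge p_1(\bar y_1) \wedge \cdots \wedge p_n(\bar y_n) \to p(\bar s)$
  and a call~$o$ of~$p$. Condition~1 at~$o$, restricted to the disjunct
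  for this clause, gives
  \[ C' \wedge I_{o_1}[\bar y_1'] \wedge \cdots \wedge I_{o_n}[\bar y_n']
     \wedge \bar y_o = \bar s' ~\models~ I_o[\bar y_o]~, \]
  where each $o_i$ is a call of~$p_i$. The variables $\bar y_o$ do not
  occur in the renamed clause. Substitute $\bar s'$ for them, undo the
  renaming, and use that $I_{o_i}$ is a conjunct of $\sol(p_i)$:
  \[ C \wedge \sol(p_1)[\bar y_1] \wedge \cdots \wedge \sol(p_n)[\bar y_n]
     ~\models~ I_o[\bar s]~. \]
  Since this holds for every call~$o$ of~$p$, the left-hand side
  entails $\sol(p)[\bar s]$, so $\sol$ satisfies the clause. For a
  clause with head $\false$, the same argument applies with condition~2
  in place of condition~1. \qed
\end{proof}

\subsection*{Conclusions}

Disjunctive interpolants can be constructed inside the given formula,
by interpolating one sub-formula at a time against its context. The
argument takes one Boolean identity and one induction, and treats
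conjunctions and disjunctions alike. It removes auxiliary variables and
tree interpolation from the proofs of both existence theorems
of~\cite{rhk}. We have not addressed the separate complexity results of
that paper, nor how the construction compares in running time with
solvers that extract all interpolants from a single refutation.

\begin{thebibliography}{10}

\bibitem{craig}
Craig, W.: Linear reasoning. A new form of the Herbrand--Gentzen
theorem. J. Symb. Log. 22(3), 250--268 (1957)

\bibitem{gupta}
Gupta, A., Popeea, C., Rybalchenko, A.: Solving recursion-free Horn
clauses over LI+UIF. In: APLAS (2011)

\bibitem{nested}
Heizmann, M., Hoenicke, J., Podelski, A.: Nested interpolants. In: POPL
(2010)

\bibitem{hjmm}
Henzinger, T.A., Jhala, R., Majumdar, R., McMillan, K.L.: Abstractions
from proofs. In: POPL (2004)

\bibitem{jiang}
Jiang, J.-H.R., Lin, H.-P., Hung, W.-L.: Interpolating functions from
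large Boolean relations. In: ICCAD (2009)

\bibitem{survey}
R\"ummer, P.: Craig interpolation in program verification.
arXiv:2602.08532 (2026)

\bibitem{rhk}
R\"ummer, P., Hojjat, H., Kuncak, V.: Disjunctive interpolants for
Horn-clause verification (extended technical report). arXiv:1301.4973
(2013)

\bibitem{relationship}
R\"ummer, P., Hojjat, H., Kuncak, V.: The relationship between Craig
interpolation and recursion-free Horn clauses. arXiv:1302.4187 (2013)

\bibitem{journal}
R\"ummer, P., Hojjat, H., Kuncak, V.: On recursion-free Horn clauses
and Craig interpolation. Formal Methods in System Design (2015).
doi:10.1007/s10703-014-0219-7

\bibitem{terauchi}
Terauchi, T.: Dependent types from counterexamples. In: POPL (2010)

\bibitem{unno}
Unno, H., Kobayashi, N.: Dependent type inference with interpolants.
In: PPDP (2009)

\bibitem{wernhard}
Wernhard, C.: The Boolean solution problem from the perspective of
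predicate logic (extended version). arXiv:1706.08329 (2017)

\bibitem{zhou}
Zhou, Q., Heath, D., Harris, W.: Solving constrained Horn clauses using
dependence-disjoint expansions. In: HCVS (2018). arXiv:1705.03167

\end{thebibliography}

\end{document}
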